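\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Del}{\hat{\Delta}}
\newcommand{\half}{\tfrac12}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{THEOREM}

\begin{document}

\title{\bf The Exact Singlet Insertion Order Parameter of Antiferromagnetic Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson conjectured that the groundstate of a Heisenberg ring of $N-2$ spins, enlarged by one singlet, keeps a finite overlap with the groundstate of $N$ spins. Talstra, Strong and Anderson supported this numerically, and found the lower bound $e^{-5/2}$ for the XY chain. We prove the conjecture and compute the limiting overlap for every anisotropy between the XY and Heisenberg points. It equals $e^{-7\zeta(3)/4\pi^2}=0.8080\ldots$ at the first and $2^{-4/3}\pi^{3/2}e^{6\zeta'(-1)}=0.8190\ldots$ at the second. The proof starts from a determinant formula at finite $N$ and controls all Bethe roots, including the outermost ones. For the Haldane-Shastry chain we show that the overlap exceeds $0.76$ for large $N$. In all these models it follows that singlet insertion has Off Diagonal Long Range Order.
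\end{abstract}

\section{Introduction}

An antiferromagnetic chain whose spin correlations decay can still have long range order in an operator that changes its length. Take a ring of $L=N-2$ spins-$\half$, with $N$ even, and let $\Del(j)$ add two spins, coupled to a singlet, between sites $j$ and $j+1$. The corresponding order parameter is
\begin{equation}
O_N=\big|\langle 0,N|\Del(0)|0,L\rangle\big| ,
\end{equation}
where $|0,N\rangle$ is the normalized groundstate on $N$ sites. We study it for the nearest neighbor chain
\begin{equation}\label{H}
H=\sum_{j=1}^N\big(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\cos\gamma\,S^z_jS^z_{j+1}\big),\qquad 0\le\gamma\le\frac\pi2 ,
\end{equation}
which runs from the Heisenberg model ($\gamma=0$) to the XY-model ($\gamma=\pi/2$). We also study the Inverse Square Exchange (ISE) model of Haldane and Shastry \cite{HS}. In each case the groundstate has $S^z=0$, and its amplitudes are positive once the Marshall sign is removed. It has momentum $\pi N/2$, and the positive amplitudes are invariant under reversal of all spins.

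In 1991 Anderson conjectured that $O_N$ does not tend to zero in the Heisenberg model. Indirect evidence appeared in \cite{PS}. Talstra, Strong and Anderson \cite{TSA}, \cite[chapter 4]{T} extrapolated numerical data to $0.820$, $0.808$ and $0.817$ for the Heisenberg, XY and ISE models. For the XY-model they obtained the lower bound $e^{-5/2}\approx0.08$. For the ISE-model they evaluated a two-spinon approximation, without an estimate of its error. Other groundstate overlaps have since been analyzed with the Bethe Ansatz \cite{BS,AKT}, but these compare states on the same lattice. We know of no exact value of $\lim O_N$ for any of the three models, and of no proof that it is nonzero for an interacting one.

We will establish the following.

\begin{theorem}\label{th1}
For the chain (\ref{H}), $O_N={\cal O}(\gamma)+O(N^{-1}\ln^4N)$, where ${\cal O}(\gamma)>0$ and
\begin{equation}\label{main}
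{\cal O}(\gamma)^2=\frac{\pi}{2\gamma}\tan\frac\gamma2\;
\exp\left(-\int_0^\infty\frac{dt}{t}\,\tanh^2t\;\frac{\cosh[(\pi/\gamma-2)t]}{\sinh(\pi t/\gamma)}\right).
\end{equation}
At $\gamma=0$ the right hand side is read as a limit. In particular
\begin{equation}\label{values}
{\cal O}(0)=\frac{\pi^{3/2}e^{6\zeta'(-1)}}{2^{4/3}}=0.8190\ldots,\qquad
{\cal O}(\tfrac\pi2)=e^{-7\zeta(3)/4\pi^2}=0.8080\ldots,
\end{equation}
and ${\cal O}(\gamma)^2>0.51$ for all $\gamma\in[0,\pi/2]$.
\end{theorem}

\begin{theorem}\label{th2}
For the ISE-model, $0.76<\liminf O_N\le\limsup O_N<0.832$.
\end{theorem}

These results imply Off Diagonal Long Range Order (ODLRO), by an argument from \cite{T}. The unit vector $\Del(0)|0,L\rangle$ has weight $O_N^2$ on $|0,N\rangle$, and the momenta of the two groundstates differ by $\pi$. Translating by $j$ sites therefore gives
\begin{equation}\label{odlro}
(-1)^j\langle0,L|\Del^\dagger(j)\Del(0)|0,L\rangle\ \ge\ 2O_N^2-1\qquad\text{for all }j .
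\end{equation}
The bound $e^{-5/2}$ is too weak to be used here. Our theorems make the right hand side positive, uniformly in large $N$, for all of these models.

The proof of Theorem \ref{th1} follows the strategy of Kitanine and Kulkarni \cite{KK} (see also \cite{IKMT}), in which a Slavnov matrix divided by a Gaudin matrix is replaced by a Cauchy matrix. In their calculation of zero field form factors it is assumed that the tails of the root distribution do not contribute. Here we estimate the tails. Part of the answer can be anticipated from the vertex operator picture of Jimbo and Miwa \cite{JM}, where the overlap should be a two-point function at equal arguments. That picture is not used in the proof.

In the next section we write $O_N$ as a ratio of determinants. Section \ref{roots} compares the Bethe roots of the two rings, and section \ref{limit} takes $N\to\infty$. Section \ref{ise} treats the ISE-model by a different method. The estimates and integrals are worked out in the Appendix.

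\section{The Overlap as a Determinant}

\subsection{Bethe States}

Set $M=N/2$ and
\[
s(x)=\frac{\sinh\gamma x}{\gamma},\quad \alpha(x)=s(x+\tfrac i2),\quad \bar\alpha(x)=s(x-\tfrac i2),\quad
\theta_a(x)=\arctan\frac{\tanh\gamma x}{\tan\gamma a}.
\]
All such expressions are continued to $\gamma=0$. We use the Bethe vectors $|x_1,\ldots,x_M\rangle$ of the algebraic Bethe Ansatz \cite{KBI}. Their amplitude for down-spins at $n_1<\cdots<n_M$ is
\begin{equation}\label{wave}
s(i)^M\sum_{P\in S_M}\prod_j\alpha(x_{Pj})^{N-n_j}\bar\alpha(x_{Pj})^{n_j-1}
\prod_{j<k}\frac{s(x_{Pj}-x_{Pk}-i)}{s(x_{Pj}-x_{Pk})}.
\end{equation}
Given real $\mu_1<\cdots<\mu_M$, define $Q(x)=\prod_ks(x-\mu_k)$ and the counting function
\begin{equation}\label{Zdef}
Z_N(x)=\frac M2+\frac1\pi\Big[N\theta_{1/2}(x)-\sum_k\theta_1(x-\mu_k)\Big].
\end{equation}
For real $x$ we then have
\begin{equation}\label{phase}
\alpha(x)^NQ(x-i)=(-1)^MW_N(x)\,e^{-i\pi Z_N(x)},\qquad W_N>0 .
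\end{equation}
The groundstate is the Bethe vector $|\mu\rangle$ with $Z_N(\mu_j)=j-\half$ (see Appendix A). Its transfer matrix eigenvalue is $\Lambda(x)=[\alpha^NQ(x-i)+\bar\alpha^NQ(x+i)]/Q(x)$.

Slavnov's formula \cite{Sl} states that, for arbitrary $x_1,\ldots,x_M$ and up to a phase independent of them,
\begin{equation}\label{slav}
\langle\mu|x\rangle=\frac{\prod_k|\alpha(\mu_k)|^N}{V(\mu)V(x)}\,
\det\Big[Q(x_j)\frac{\partial\Lambda(x_j)}{\partial\mu_k}\Big],\qquad V(x)=\prod_{j<k}s(x_k-x_j).
\end{equation}
By (\ref{phase}), the entries at real $x=x_j$ are
\[
(-1)^M\,2\pi W_N(x)\big[R(x-\mu_k)\cos\pi Z_N(x)-K(x-\mu_k)\sin\pi Z_N(x)\big],
\]
where
\[
K(x)=\frac{\theta_1'(x)}\pi,\qquad
R(x)=\frac1\pi\Big[\frac{s'}{s}(x)-\frac12\frac{s'}{s}(x+i)-\frac12\frac{s'}{s}(x-i)\Big].
\]
Letting $x\to\mu$ gives the Gaudin-Korepin norm \cite{KBI}:
\begin{equation}\label{gaudin}
\langle\mu|\mu\rangle=\frac{\det{\cal G}_N}{V(\mu)^2}\prod_j2\pi|\alpha(\mu_j)|^NW_N(\mu_j),\qquad
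({\cal G}_N)_{jk}=Z_N'(\mu_j)\delta_{jk}+K(\mu_j-\mu_k).
\end{equation}
The groundstate roots of the ring with $L$ sites will be called $\lambda_1<\cdots<\lambda_{M-1}$. The functions $Z_L$, $W_L$ and the matrix ${\cal G}_L$ refer to them.

\subsection{Removing Two Sites}

Place the singlet on sites $N$ and $1$. By spin reversal symmetry its two terms contribute equally. So we only need the component $|\chi\rangle$ of $|\mu\rangle$ in which spin $1$ is down and spin $N$ is up, and
\[
O_N^2=\frac{2\,|\langle\lambda|\chi\rangle|^2}{\langle\lambda|\lambda\rangle\langle\mu|\mu\rangle}.
\]
Setting $n_1=1$ in (\ref{wave}) expresses $|\chi\rangle$ in Bethe vectors of the remaining $L$ sites:
\[
|\chi\rangle=-\prod_k|\alpha(\mu_k)|^2\;\sum_j
\frac{\alpha(\mu_j)^NQ(\mu_j-i)}{|\alpha(\mu_j)|^2\alpha(\mu_j)\,Q'(\mu_j)}\;|\mu\setminus\mu_j\rangle .
\]
Apply (\ref{slav}) on the short ring to each term. Since $V(\mu\setminus\mu_j)\,Q'(\mu_j)=(-1)^{M-j}V(\mu)$, the sum over $j$ is the expansion of an $M\times M$ determinant along its last column.

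To simplify this determinant, introduce
\[
F=Z_N-Z_L,\qquad \nu=\sum_j\delta_{\mu_j}-\sum_k\delta_{\lambda_k},\qquad \ell(x)=\half\ln\big[s(x+i)s(x-i)\big].
\]
With $\epsilon_j=\sin\pi Z_N(\mu_j)=\pm1$ we have, at $x=\mu_j$,
\[
\cos\pi Z_L=\epsilon_j\sin\pi F,\qquad \sin\pi Z_L=\epsilon_j\cos\pi F,\qquad e^{-i\pi Z_N}=-i\epsilon_j .
\]
Moreover $W_N=|\alpha|^2e^{\ell*\nu}W_L$, where $*$ denotes convolution. Extract $\epsilon_jW_L(\mu_j)$ from row $j$, and divide by the two norms (\ref{gaudin}). The factors $V$ and the powers of $|\alpha|$ cancel, and we are left with
\begin{equation}\label{finite}
O_N^2=\frac1\pi\,\exp\Big(-\iint\ell(x-y)\,d\nu(x)\,d\nu(y)\Big)\,
\frac{\big|\det[X\,|\,v]\big|^2}{\det{\cal G}_N\,\det{\cal G}_L}.
\end{equation}
Here $[X|v]$ consists of the $M\times(M-1)$ matrix $X$ followed by the column $v$:
\begin{align*}
X_{jk}&=R(\mu_j-\lambda_k)\sin\pi F(\mu_j)-K(\mu_j-\lambda_k)\cos\pi F(\mu_j),\\
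v_j&=e^{(\ell*\nu)(\mu_j)}/\alpha(\mu_j).
\end{align*}
For the Heisenberg ring with $N=4$ the roots are $\mu=\pm1/\sqrt{12}$ and $\lambda=0$. Eq.\ (\ref{finite}) then gives $O_4^2=\frac34$, in agreement with the explicit groundstates.

\section{The Roots of the Two Rings}\label{roots}

Let $p=\pi/\gamma$, and put
\[
\rho(x)=\frac1{2\cosh\pi x},\qquad z(x)=\int_{-\infty}^x\rho=\frac1\pi\arctan e^{\pi x},\qquad \Sigma(x)=\frac1{\sinh\pi x}.
\]
Notice that $\rho=\half\sin2\pi z$. With $\hat f(k)=\int e^{ikx}f(x)\,dx$, and principal values at poles, we have
\[
\frac{\widehat{\theta_a'}}\pi=\frac{\sinh\frac{(p-2a)k}2}{\sinh\frac{pk}2},\quad
\hat\rho=\frac1{2\cosh\frac k2},\quad \hat\Sigma=i\tanh\frac k2,\quad
\hat R=\frac{2i\sinh\frac{(p-1)k}2\sinh\frac k2}{\sinh\frac{pk}2}.
\]
It follows that $\hat K\ge0$, and that
\begin{equation}\label{conv}
\theta_{1/2}'/\pi=\rho+K*\rho,\qquad R=\Sigma+K*\Sigma .
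\end{equation}

From now on $N$ is large and $\delta=N^{-1}\ln N$. The constants $c,C>0$ do not depend on $N$, and $a\asymp b$ means $cb\le a\le Cb$. In bounds at a complex point $x$, $\rho$ stands for $\rho(\re x)$. We also write
\[
w_j=1/Z_N'(\mu_j),\quad \tilde w_k=1/Z_L'(\lambda_k),\quad m_j=\min(j,M+1-j),\quad \fa_N=e^{2\pi iZ_N}.
\]
We need three facts. The first two hold for both rings and are proved in Appendix A. The third is proved in Appendix B.

\begin{description}
\item[(R1)] $|Nz(\mu_j)-j+\half|<\frac14$ and $Z_N'=N\rho+O(1)$. All roots lie in the interval $I_N=\{N\rho\ge\half\}$, on which $Z_N'\asymp N\rho$. In particular $w_j^{-1}\asymp N\rho(\mu_j)\asymp m_j$.
\item[(R2)] There is a fixed $\eta\in(0,\frac1{10})$ such that the roots are the only zeroes of $\cos\pi Z_N$ in $|\im x|\le2\eta$. On the lines $\im x=\eta$ and $\im x=2\eta$, the function $\fa_N$ stays in a fixed compact subset of $\mathbb C\setminus(-\infty,-1]$, and $|\fa_N|\le Ce^{-cN\rho}$.
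\item[(R3)] On horizontal lines in $|\im x|\le\frac14$, both the supremum and the $L^1$ norm of $F-2z$ are $O(\delta)$. If $f'$ is analytic and bounded in $|\im x|\le\eta$, then
\[
\int f\,d\nu=2\int f\rho\,dx+O\Big(\delta\sup_{|\im x|\le\eta}|f'|\Big).
\]
\end{description}

Let $\Gamma$ be the pair of lines $\R\pm i\eta$, oriented from left to right, and put $e_N=-1/(1+e^{\mp2\pi iZ_N})$ on them. The function $-\pi\tan\pi Z_N$ has residue $w_j$ at $\mu_j$. Hence, for analytic $f$ that decays at infinity,
\begin{equation}\label{quad}
\sum_jw_jf(\mu_j)=\int_\R f+\int_\Gamma f\,e_N,\qquad |e_N|\le Ce^{-cN\rho}.
\end{equation}
We will often use
\begin{equation}\label{edge}
\int\rho\,e^{-cN\rho}\,dx=\int_0^{1/2}e^{-\frac12cN\sin2\pi z}\,dz\le\frac CN .
\end{equation}
Since $\fa_N=\fa_Le^{2\pi iF}$ and $|e^{4\pi iz}-1|\le C\rho$, on the lines of (R2) we have $|\fa_N-\fa_L|\le C(\rho e^{-cN\rho}+|F-2z|)$. Therefore
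\begin{equation}\label{adiff}
\sup|\fa_N-\fa_L|=O(\delta),\qquad \int_\Gamma|e_N-e_L|=O(\delta).
\end{equation}

\section{The Thermodynamic Limit}\label{limit}

\subsection{Extracting a Cauchy Matrix}

Apply (\ref{quad}) on the short ring to $f(y)=\Sigma(x-y)K(y-\lambda_k)$, with $x$ real. The pole at $y=x$ adds one residue and turns the first integral into a principal value:
\[
\sum_l\tilde w_l\,\Sigma(x-\lambda_l)K(\lambda_l-\lambda_k)
=(K*\Sigma)(x-\lambda_k)-K(x-\lambda_k)\tan\pi Z_L(x)+\int_\Gamma f\,e_L .
\]
Let $K_\lambda$ be the nonnegative matrix $\sqrt{\tilde w_k\tilde w_l}\,K(\lambda_k-\lambda_l)$, and define $K_\mu$ in the same way. Put $\lambda_M=i/2$ and $\tilde w_M=1$, and introduce
\begin{align}
U_{jk}&=\sqrt{w_j\tilde w_k}\,\sin\pi F(\mu_j)\,\Sigma(\mu_j-\lambda_k),&&k\le M,\nonumber\\
E_{jk}&=\sqrt{w_j\tilde w_k}\,\sin\pi F(\mu_j)\int_\Gamma\Sigma(\mu_j-y)K(y-\lambda_k)e_L(y)\,dy,&&k<M.\label{Edef}
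\end{align}
Let $U_0$ consist of the first $M-1$ columns of $U$. Setting $x=\mu_j$ and using (\ref{conv}), we obtain the exact identity
\[
\sqrt{w_j\tilde w_k}\,X_{jk}=\big[U_0(1+K_\lambda)-E\big]_{jk}.
\]
Consequently
\begin{equation}\label{ratio}
\frac{|\det[X|v]|^2}{\det{\cal G}_N\det{\cal G}_L}
=\frac{\det(1+K_\lambda)}{\det(1+K_\mu)}\,
\Big|\det\big[\,U_0-E(1+K_\lambda)^{-1}\,\big|\,\sqrt w\,v\,\big]\Big|^2 .
\end{equation}

If some $\mu_j$ equals some $\lambda_k$, these matrix entries remain finite, since $\sin\pi F(\mu_j)=\epsilon_j\cos\pi Z_L(\mu_j)$. In that case the computations with $U$ below are done with $Z_N(x-t)$ and $\mu_j+t$, and $t$ is sent to zero at fixed $N$.

\subsection{The Cauchy Determinant}

The determinant and the inverse of $U$ are governed by
\[
\Phi(x)=\frac{\prod_{j}\sinh\pi(x-\mu_j)}{\cosh\pi x\,\prod_{k<M}\sinh\pi(x-\lambda_k)}
\equiv-\Theta(x)\,\frac{\cos\pi Z_N(x)}{\cos\pi Z_L(x)} .
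\]
By (R2), $\Theta$ is analytic in $|\im x|\le2\eta$. It is bounded there and real on the real axis. We claim that
\begin{equation}\label{Theta}
\Theta=1+O(\delta)\qquad\text{for }|\im x|\le2\eta .
\end{equation}
For $0<\im x<1$ we have $2\int\ln\sinh\pi(x-y)\,\rho(y)\,dy=\ln(\sinh\pi x+i)$. This follows by differentiating in $x$, taking residues, and comparing both sides at $\re x\to\infty$. On the line $\im x=2\eta$, (R3) therefore gives
\[
\Phi=\frac{\sinh\pi x+i}{\cosh\pi x}\,(1+O(\delta))=-e^{-2\pi iz}(1+O(\delta)).
\]
On the same line, by (R3) and (\ref{adiff}),
\[
\frac{\cos\pi Z_N}{\cos\pi Z_L}=e^{-i\pi F}\,\frac{1+\fa_N}{1+\fa_L}=e^{-2\pi iz}(1+O(\delta)).
\]
Complex conjugation and the maximum principle now yield (\ref{Theta}).

Put $A_j=\pi\operatorname{Res}_{\mu_j}\Phi^{-1}$ and $B_k=\pi\operatorname{Res}_{\lambda_k}\Phi$. Then
\[
A_j=\frac{w_j\sin\pi F(\mu_j)}{\Theta(\mu_j)},\qquad
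|B_k|=\tilde w_k\,\Theta(\lambda_k)\,|\sin\pi F(\lambda_k)|\quad(k<M).
\]
For the last residue we use $2\int\rho\ln\cosh\pi x\,dx=\ln2$, so that
\[
|B_M|=\exp\int\ln\cosh\pi x\,d\nu=2+O(\delta).
\]
By Cauchy's formulas, the matrix $\Sigma(\mu_j-\lambda_k)$ has inverse $B_kA_j\Sigma(\lambda_k-\mu_j)$, and the squared modulus of its determinant is $\prod_j|A_j|^{-1}\prod_k|B_k|^{-1}$. Hence
\begin{align}
(U^{-1})_{kj}&=\frac{B_k\sqrt{w_j}}{\sqrt{\tilde w_k}\,\Theta(\mu_j)}\,\Sigma(\lambda_k-\mu_j),\label{Uinv}\\
|\det U|^2&=|B_M|^{-1}\exp\int\big(\ln\Theta+\ln|\sin\pi F|\big)\,d\nu .\label{detU}
\end{align}

The term $\ln\Theta$ contributes $O(\delta)$, by (\ref{Theta}) and (R3). The other term is singular at the ends of the root distribution, so we split it as $\sin\pi F=F(1-F)\,\omega(F)$. The function $\omega(t)=\sin(\pi t)/t(1-t)$ is analytic and nonzero for $-1<\re t<2$. Thus (R3) applies to $\ln\omega(F)$ and gives
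\[
\int\ln\omega(F)\,d\nu=\int_0^1\ln\omega(t)\,dt+O(\delta)=2-\ln2+O(\delta).
\]
For the factor $F$ we pair $\mu_j$ with $\lambda_j$. Since $Z_N(\mu_j)=Z_L(\lambda_j)$, the mean value theorem supplies a point $\xi$ between them with
\[
\frac{F(\mu_j)}{F(\lambda_j)}=\frac{Z_L(\lambda_j)-Z_L(\mu_j)}{Z_N(\lambda_j)-Z_N(\mu_j)}
=1-\frac{F'(\xi)}{Z_N'(\xi)}=1-\frac2N+O\Big(\frac\delta{m_j}\Big).
\]
The last step uses $F'=2\rho+O(\delta)$ and (R1). The product over $j<M$ is $e^{-1}+O(\delta\ln N)$, and the unpaired factor is $F(\mu_M)=1+O(\delta)$. Pairing $\mu_{j+1}$ with $\lambda_j$ gives the same result for $1-F$. Altogether $\int\ln|\sin\pi F|\,d\nu=-\ln2+O(\delta\ln N)$, and
\begin{equation}\label{quarter}
|\det U|^2=\tfrac14+O(\delta\ln N).
\end{equation}

\subsection{Collecting the Factors}

In Appendix C we prove
\begin{equation}\label{bounds}
\|U^{-1}\|\le C\ln N,\qquad \|E\|_1\le\frac{C\ln^{3/2}N}N,\qquad
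\frac{\det(1+K_\lambda)}{\det(1+K_\mu)}=1+O(\delta),
\end{equation}
where $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm.

Put $g=2\ell*\rho$. The derivatives of $\ell$ are bounded in $|\im x|\le\half$. So (R3) gives $\ell*\nu=g+O(\delta)$ in $|\im x|\le\eta$, and the same for the first derivative. A second application gives
\begin{equation}\label{double}
\iint\ell(x-y)\,d\nu\,d\nu=2\int g\rho\,dx+O(\delta).
\end{equation}
Also $g-\ell$ is bounded, so $e^g/\alpha$ and the $v_j$ are bounded. Since $\sum_jw_j\le C\ln N$, the vector $b=U^{-1}\sqrt w\,v$ has length at most $C\ln^{3/2}N$.

Now multiply the matrix on the right of (\ref{ratio}) by $U^{-1}$. Its last column becomes $b$. The other columns become those of the unit matrix, up to an error of trace norm $O(N^{-1}\ln^{5/2}N)$. Taking the Schur complement of the upper left block, we find that the determinant of the product is
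\[
b_M+O(N^{-1}\ln^4N).
\]
From (\ref{Uinv}), (\ref{Theta}), (\ref{quad}) and (\ref{edge}),
\[
|b_M|=|B_M|\,\Big|\sum_j\frac{w_jv_j}{\Theta(\mu_j)\cosh\pi\mu_j}\Big|=2|{\cal I}|+O(\delta),\qquad
{\cal I}=\int\frac{e^{g(x)}\,dx}{\alpha(x)\cosh\pi x}.
\]
Inserting this and (\ref{ratio}), (\ref{quarter})--(\ref{double}) into (\ref{finite}), we arrive at
\begin{equation}\label{almost}
O_N^2=\frac{|{\cal I}|^2}\pi\,\exp\Big(-2\int g\rho\,dx\Big)+O(N^{-1}\ln^4N).
\end{equation}
Both integrals are evaluated in Appendix D:
\begin{equation}\label{ints}
|{\cal I}|=\frac\pi\gamma\sin\frac\gamma2,\qquad
2\int g\rho\,dx=\ln\frac{\sin\gamma}\gamma+\int_0^\infty\frac{dt}t\tanh^2t\,\frac{\cosh(p-2)t}{\sinh pt}.
\end{equation}
This proves (\ref{main}). The values (\ref{values}) are derived in the same Appendix.

Finally, $\sinh pt\ge\cosh[(p-2)t]\sinh2t$, so the integral in (\ref{main}) is largest at $p=2$. The prefactor is at least $\pi/4$. Thus ${\cal O}(\gamma)^2\ge\frac\pi4{\cal O}(\frac\pi2)^2>0.51$, which completes the proof of Theorem \ref{th1}.

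\section{Singlet Insertion in the ISE-model}\label{ise}

Write $\sigma_i=2S^z_i$ and $d_N(n)=2|\sin(\pi n/N)|$. Without its Marshall sign, the ISE groundstate \cite{HS} is
\[
\psi_N(\sigma)={\cal N}_N^{-1/2}\prod_{i<j}d_N(j-i)^{\sigma_i\sigma_j/2},\qquad\sum_i\sigma_i=0 .
\]
Since $\prod_{n=1}^{N-1}d_N(n)=N$, the square of the product equals $N^{-M}\prod d_N^4$, where the last product runs over pairs of down-spins. This is a trigonometric polynomial of degree less than $N$ in each position, so its sum equals Dyson's integral \cite{Dy}. That gives ${\cal N}_N=(2M)!/(2^MM!)=(N-1)!!$.

Let $\langle\cdot\rangle$ denote the average with weight $\psi_L^2$. The two-point function is known \cite{NCS}:
\[
C_L(n)=\langle\sigma_1\sigma_{1+n}\rangle=\frac{2(-1)^n}{L\sin(\pi n/L)}\sum_{a=1}^{L/2}\frac{\sin[(2a-1)\pi n/L]}{2a-1},\qquad0<n<L .
\]
The sum is uniformly bounded, so $|C_L(n)|\le C/\min(n,L-n)$. For fixed $n$ we have $C_L(n)\to(-1)^nc_n$, where $c_n={\rm Si}(\pi n)/\pi n$.

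Insert the singlet on sites $L+1$ and $L+2$. Dividing $\psi_N$ by $\psi_L$ we find, exactly,
\begin{equation}\label{iseexact}
O_N=\frac{\langle e^{\cal Y}\cosh{\cal X}\rangle}{\sqrt{(N-1)\sin(\pi/N)}},
\end{equation}
with
\[
{\cal X}=\frac12\sum_{i=1}^L\sigma_i\ln\frac{d_N(i+1)}{d_N(i)},\qquad
{\cal Y}=\frac12\sum_{i<j\le L}\sigma_i\sigma_j\,h(j-i),\qquad h(n)=\ln\frac{d_N(n)}{d_L(n)}.
\]
We apply Jensen's inequality twice, to the exponential and to $\ln\cosh$, and then use $|{\cal X}|\ge|\sigma_1{\cal X}|$:
\begin{equation}\label{jensen}
\langle e^{\cal Y}\cosh{\cal X}\rangle\ge e^{\langle{\cal Y}\rangle+\langle\ln\cosh{\cal X}\rangle}\ge e^{\langle{\cal Y}\rangle}\cosh\langle\sigma_1{\cal X}\rangle .
\end{equation}
The right hand side involves only $C_L$.

The coefficients in ${\cal X}$ change sign under $i\to L+1-i$. They are bounded by $C/\min(i,L+1-i)$, and tend to $\half\ln(1+1/i)$ for fixed $i$. By dominated convergence,
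\[
\langle\sigma_1{\cal X}\rangle\to x_*=\frac{\ln2}2+\frac12\sum_{r\ge1}(-1)^{r+1}c_r\ln\frac{(r+1)^2}{r(r+2)} .
\]
In $\langle{\cal Y}\rangle=\half\sum_n(L-n)C_L(n)h(n)$ we combine the terms $n$ and $L-n$. The term $n=L/2$ tends to zero. For $n<L/2$, with $u=\pi n/L$, the coefficient of $\half C_L(n)$ is
\[
(L-n)\ln\frac{\sin\big(u-\frac{2\pi n}{LN}\big)}{\sin u}+n\ln\frac{\sin\big(u+\frac{2\pi(L-n)}{LN}\big)}{\sin u}.
\]
The first order Taylor terms cancel, and the second order remainder is at most $C/n$. For fixed $n$ the limit is $n\ln(1+2/n)-2$. Therefore
\[
\langle{\cal Y}\rangle\to y_*=\frac12\sum_{r\ge1}(-1)^{r+1}c_r\Big[2-r\ln\Big(1+\frac2r\Big)\Big].
\]

For odd $r$ we have ${\rm Si}(\pi r)>\pi/2>{\rm Si}(\pi r+\pi)$, so $c_r>c_{r+1}$. The other factor in each series is positive and decreasing. Partial sums with an even number of terms are thus lower bounds. The tabulated sine integral gives $c_1,\ldots,c_4=0.58949,\ 0.22571,\ 0.17770,\ 0.11874$, and four terms yield $x_*>0.421$ and $y_*>0.215$. By (\ref{iseexact}) and (\ref{jensen}),
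\[
\liminf O_N\ge\pi^{-1/2}e^{y_*}\cosh x_*>0.76 .
\]
On the other hand, $O_N^2$ cannot exceed the probability that two neighbors form a singlet in $|0,N\rangle$. By rotation invariance this is $\frac14[1-3C_N(1)]\to\frac14(1+3c_1)<0.832^2$. This proves Theorem \ref{th2}.

\section{Conclusion}

We have proved Anderson's conjecture and obtained the order parameter in closed form from the XY to the Heisenberg point. The values (\ref{values}) agree with the extrapolations of \cite{TSA} to within $10^{-3}$. Through (\ref{odlro}), singlet insertion has ODLRO in these chains and in the ISE-model.

Several questions remain. For the ISE-model we have only bounds, and we have not shown that $O_N$ converges. We have bounded the correlator (\ref{odlro}) from below, but have not shown that it tends to ${\cal O}^2$ at large separation. The derivation of (\ref{finite}) carries over to $\gamma>\pi/2$, but our estimates rely on $\hat K\ge0$, so that range is left open.

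\section{Appendix}

\subsection{Appendix A: The Groundstate Roots}

Existence and condensation of the groundstate roots were studied in \cite{YY,Koz,DKKMT}. We use the continuation in the anisotropy from \cite{YY}, but prove the bounds that we need directly.

Let ${\cal B}$ be the compact convex set of $\mu\in\R^M$ with $|Nz(\mu_j)-j+\half|\le\frac14$ for all $j$. For any $\mu\in{\cal B}$ let $n(x)$ count the $\mu_j\le x$, and define $Z=Z_\mu$ by (\ref{Zdef}). By (\ref{conv}),
\begin{equation}\label{Zconv}
Z=Nz-K*(n-Nz),\qquad|n-Nz|\le\tfrac34 .
\end{equation}
The kernel $K\ge0$ is even and decreases with $|x|$, and $K(0)=(\gamma/\pi)\cot\gamma\le1/\pi$. Hence
\begin{equation}\label{slope}
|Z'-N\rho|\le\tfrac34\|K'\|_{L^1}\le\frac3{2\pi}<0.48 .
\end{equation}
So $Z'\asymp N\rho$ on $I_N$. From $\rho=\half\sin2\pi z$ we get $N\rho(\mu_j)\asymp m_j$ and $N\rho(\mu_j)\ge\frac N2\sin\frac\pi{2N}>\half$. We also get
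\begin{equation}\label{tail}
N\min(z,\half-z)\le\tfrac N{2\pi}\arcsin\tfrac1N\le\tfrac16\qquad\text{where }N\rho\le\half .
\end{equation}
The Jacobian of the map $\mu\mapsto(Z_\mu(\mu_j))_j$ is the Gaudin matrix. Since $\hat K\ge0$, it is at least $c\,{\rm diag}(m_j)$ throughout ${\cal B}$. Integrating along a segment, we find for $\mu,\mu'\in{\cal B}$
\begin{equation}\label{mono}
\sum_j(\mu_j-\mu_j')\big[Z_\mu(\mu_j)-Z_{\mu'}(\mu_j')\big]\ge c\sum_jm_j(\mu_j-\mu_j')^2 .
\end{equation}
In particular, the equations $Z(\mu_j)=j-\half$ have at most one solution in ${\cal B}$.

Next we show that a solution cannot lie on the boundary of ${\cal B}$. Put $\tau=Z-n$. Then (\ref{Zconv}) reads $Z-Nz=G*\tau$, where
\[
\hat G=\frac{\hat K}{1+\hat K}=\frac{\sinh\frac{(p-2)k}2}{\sinh\frac{(p-1)k}2}\cdot\frac1{2\cosh\frac k2}.
\]
Both factors are transforms of nonnegative functions, so $G\ge0$ and $\int G\le\half$. Between the first and last root, $Z$ increases and so $|\tau|\le\half$. Outside $I_N$, (\ref{tail}) gives $|\tau|\le\frac16+\half\|\tau\|_\infty$. On the two remaining intervals $\tau$ is monotonic. Therefore
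\[
\|\tau\|_\infty\le\max\big(\half,\ \tfrac16+\half\|\tau\|_\infty\big),
\]
which means $\|\tau\|_\infty\le\half$. The same argument now shows $|\tau|<\half$ almost everywhere. Hence
\begin{equation}\label{shift}
|Z-Nz|<\tfrac14,
\end{equation}
and the solution is interior.

At $\gamma=\pi/2$ we have $K=0$, and $Nz(\mu_j)=j-\half$ is a solution. It describes the filled Fermi sea. The set of $\gamma$ with a solution in ${\cal B}$ is closed by compactness and open by the implicit function theorem. So there is a continuous solution for all $\gamma\in[0,\pi/2]$. Its Bethe vector is an eigenvector of $H$, and is nonzero by (\ref{gaudin}). The lowest level with $S^z=0$ is simple for all $\gamma$, by the Perron-Frobenius theorem. By continuity the Bethe vector therefore remains the groundstate. This proves (R1).

We prove (R2) for any function $Y=N'z+\varepsilon$, with $N'\in\{N,L\}$ and $\varepsilon\in\{Z_N-Nz,\ Z_L-Lz\}$. On the real axis $|\varepsilon|\le\frac14$ and $|\varepsilon'|\le0.48$. By (\ref{Zconv}), $\varepsilon$ is analytic and bounded in $|\im x|\le\half$, uniformly in $N$. Take $x$ real and $0\le y\le2\eta$. If $N'\rho(x)\ge\half$, then
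\[
\re Y'(x+iy)\ge(1-C\eta)N'\rho(x)-0.48-C\eta\ge N'\rho(x)/50
\]
for small $\eta$. So $\im Y(x+iy)\ge yN'\rho(x)/50$. If $N'\rho(x)\le\half$, then by (\ref{tail}) $Y(x+iy)$ lies within $\frac5{12}+C\eta<0.45$ of an integer. In both cases $e^{2\pi iY}$ avoids $(-\infty,-1]$ for $y>0$, and the bounds in (R2) hold at $y=\eta,2\eta$. The lower half strip follows by conjugation.

\subsection{Appendix B: Comparison of the Two Rings}

We construct approximate roots for the long ring out of the short one. Let $\tilde Z=Z_L+2z=Nz+(Z_L-Lz)$. By Appendix A, this function increases on $I_N$ and stays within $\frac5{12}$ of $0$ or $M$ outside it. So $\tilde Z(\tilde\mu_j)=j-\half$ defines a unique $\tilde\mu$, and $\tilde\mu\in{\cal B}$ by (\ref{shift}).

Let $n_N$, $n_L$ and $\tilde n$ count the $\mu$'s, $\lambda$'s and $\tilde\mu$'s. Put $\tau_L=Z_L-n_L$ and $\tilde\tau=\tilde Z-\tilde n$. These take values in $[-\half,\half]$ and equal $Z_L$ and $\tilde Z$ modulo $1$. As in the nonlinear integral equation method \cite{KBP}, we can therefore write
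\[
\tilde\tau=\frac1{2\pi i}\Big[\ln(1+e^{2\pi i\tilde Z})-\ln(1+e^{-2\pi i\tilde Z})\Big],
\]
and likewise for $\tau_L$. By the last paragraph of Appendix A, the first logarithm continues to the upper half strip and the second to the lower. Their singularities on the real axis are integrable.

Now $e^{2\pi i\tilde Z}=e^{4\pi iz}e^{2\pi iZ_L}$, and $\ln(1+u)$ is Lipschitz on compact subsets of $\mathbb C\setminus(-\infty,-1]$. So on $\Gamma$ the logarithms for $\tilde Z$ and $Z_L$ differ by at most $C\rho e^{-cN\rho}$. For $f$ analytic and bounded in $|\im x|\le\eta$, moving the contours and using (\ref{edge}) gives
\begin{equation}\label{saw}
\int_\R f\,(\tilde\tau-\tau_L)=\int_\Gamma f\kappa,\qquad\int_\Gamma|\kappa|\le\frac CN,
\end{equation}
with $\kappa$ independent of $f$.

By (\ref{Zconv}), $Z_{\tilde\mu}-\tilde Z=K*(\tilde\tau-\tau_L)$, which is $O(1/N)$ by (\ref{saw}). Thus $\tilde\mu$ solves the Bethe equations up to $O(1/N)$. With $D_1=\sum_j|\mu_j-\tilde\mu_j|$, the Cauchy-Schwarz inequality and (\ref{mono}) give
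\[
D_1^2\le\sum_j\frac1{m_j}\,\sum_jm_j(\mu_j-\tilde\mu_j)^2\le C\ln N\cdot\frac{D_1}N .
\]
So $\|n_N-\tilde n\|_{L^1}=D_1=O(\delta)$.

Finally consider
\[
D=n_N-n_L-2z=(n_N-\tilde n)-(\tilde\tau-\tau_L).
\]
We have shown that, on bounded analytic test functions, $D\,dx$ acts as a complex measure on $\R\cup\Gamma$ of total variation $O(\delta)$. Both parts of (R3) follow, since
\[
F-2z=-K*D,\qquad\int f\,d\nu-2\int f\rho\,dx=-\int f'D\,dx,
\]
and $K$ is bounded and integrable on horizontal lines in $|\im x|\le\half$.

\subsection{Appendix C: Three Matrix Estimates}

We start with $U^{-1}$. For $k<M$, (\ref{Uinv}) gives
\[
|(U^{-1})_{kj}|\le C\sqrt{w_j\tilde w_k}\;\frac{|\cos\pi Z_N(\lambda_k)|}{|\sinh\pi(\lambda_k-\mu_j)|}.
\]
If $|j-k|\le4$, the numerator is at most $\pi|Z_N(\lambda_k)-Z_N(\mu_j)|\le Cm_j|\lambda_k-\mu_j|$, so the entry is bounded. Otherwise $N|z(\lambda_k)-z(\mu_j)|\ge|j-k|-2$ by (R1), and we use
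\[
|\sinh\pi(x-y)|\ge2\Big|\sinh\frac{\pi(x-y)}2\Big|=\frac{|\sin\pi(z(x)-z(y))|}{\sqrt{\rho(x)\rho(y)}}\ge\frac{2|z(x)-z(y)|}{\sqrt{\rho(x)\rho(y)}} .
\]
In both cases $|(U^{-1})_{kj}|\le C/(1+|j-k|)$. The row and column sums of this block are $O(\ln N)$, and hence so is its norm. The last row has entries bounded by $C\sqrt{w_j}\,\rho(\mu_j)$, so its length is bounded.

For $E$, notice that by (R1) the weights $w_j$ of the roots in any unit interval have a bounded sum. The same holds for the $\tilde w_k$. Also $|\sin\pi F(\mu_j)|\le2\rho(\mu_j)+C\delta\le C\rho(\mu_j)\ln N$. Therefore, for $y\in\Gamma$,
\[
\sum_jw_j\big|\sin\pi F(\mu_j)\,\Sigma(\mu_j-y)\big|^2\le C(1+|y|)\,\rho^2\ln^2N,\qquad
\sum_k\tilde w_k|K(y-\lambda_k)|^2\le C .
\]
Eq.\ (\ref{Edef}) is an integral of rank one matrices, so
\[
\|E\|_1\le C\ln N\int(1+|x|)^{1/2}\rho\,e^{-cN\rho}\,dx\le\frac{C\ln^{3/2}N}N .
\]
In the last step we used (\ref{edge}) for $|x|<\ln N$, and the decay of $\rho$ elsewhere.

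For the Gaudin determinants, let $\Pi(y)$ be the rank one operator on $L^2(\R)$ with kernel $(2\pi)^{-1}[\hat K(k)\hat K(k')]^{1/2}e^{i(k-k')y}$. Since $\hat K=O(e^{-|k|})$, it is analytic with bounded trace norm in $|\im y|\le\eta$. We have
\[
\det(1+K_\mu)=\det(1+\Pi_\mu),\qquad \Pi_\mu=\sum_jw_j\Pi(\mu_j)\ge0,
\]
and likewise for $\lambda$. The difference $\tan\pi Z_N-\tan\pi Z_L$ vanishes at infinity, so the residue theorem gives $\Pi_\mu-\Pi_\lambda=\int_\Gamma\Pi\,(e_N-e_L)$. By (\ref{adiff}) its trace norm is $O(\delta)$. For nonnegative operators this bounds $|\ln\det(1+\Pi_\mu)-\ln\det(1+\Pi_\lambda)|$, and (\ref{bounds}) is proved.

\subsection{Appendix D: The Integrals}

Fourier transformation gives
\[
\ell(x)=\ln\frac{\sin\gamma}\gamma+\int_0^\infty\frac{dt}t\,(1-\cos2tx)\,\frac{\cosh(p-2)t}{\sinh pt}.
\]
Each convolution with $2\rho$ divides $\cos2tx$ by $\cosh t$. Convolving twice and setting $x=0$ yields the second formula of (\ref{ints}). Convolving once shows that $g$ is even, is analytic for $|\im x|<\frac32$, and satisfies
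\begin{equation}\label{geq}
g(x+\tfrac i2)+g(x-\tfrac i2)=2\ell(x).
\end{equation}
Only the even part of $1/\alpha=\bar\alpha/|\alpha|^2$ contributes to ${\cal I}$. Thus
\[
|{\cal I}|=\frac{\sin(\gamma/2)}\gamma\,J,\qquad J=\int\frac{e^{g(x)}\cosh\gamma x}{|\alpha(x)|^2\cosh\pi x}\,dx,
\]
and we must show that $J=\pi$. By dominated convergence it suffices to take $\gamma>0$.

Let $S$ be the double sine function with periods $2$ and $p$. In $0<\re u<2+p$ it is analytic and nonzero, and its logarithm grows at most quadratically. It obeys
\[
\frac{S(u)}{S(u+2)}=2\sin\frac{\pi u}p,\qquad\frac{S(u)}{S(u+p)}=2\sin\frac{\pi u}2,\qquad S(u)S(2+p-u)=1 .
\]
These imply $S(1+p)=1/\sqrt2$. For $\varphi_a(x)=1/[S(a+ix)S(a-ix)]$ they imply
\begin{gather*}
\varphi_{a+2}=4\gamma^2s(x+ia)s(x-ia)\,\varphi_a,\qquad\varphi_{1/2}\,\varphi_{3/2}=\frac1{2\cosh\pi x},\\
\varphi_{p/2}=\frac1{2\cosh\gamma x},\qquad\varphi_{1+p/2}=1 .
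\end{gather*}
Since $\varphi_a(x+\frac i2)\varphi_a(x-\frac i2)=\varphi_{a-1/2}\,\varphi_{a+1/2}$, the function $\ln[\varphi_{5/2}/(2\gamma\varphi_{3/2})]$ also solves (\ref{geq}). Its difference from $g$ is antiperiodic under $x\to x+i$ and grows at most polynomially, so it vanishes. Hence
\[
e^{g}=4\gamma\,|\alpha|^2\cosh(\pi x)\,\varphi_{1/2}^2,\qquad J=4\gamma\int\varphi_{1/2}(x)^2\,e^{\gamma x}\,dx .
\]

We now use the hyperbolic beta integral \cite{FKV}, in the form given in \cite[section 2.2]{BDKK}:
\[
\int e^{i\gamma xy}\varphi_a(x)\,dx=\sqrt{2p}\;S(2+p-2a)\,\varphi_{1+p/2-a}(y),\qquad0<a<1+\frac p2 .
\]
Take $a=\half$. As $\varphi_{1/2}=O(e^{-(\pi+\gamma)|x|/2})$, we may continue $y\to y-\frac i2$. The transform of $\varphi_{1/2}\,e^{\gamma x/2}$ is then $\sqrt p\,/[S(1+\frac p2+iy)S(\frac p2-iy)]$. Its squared modulus is $p\,\varphi_{1+p/2}\,\varphi_{p/2}=p/(2\cosh\gamma y)$. By Parseval's theorem,
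\[
J=4\gamma\cdot\frac\gamma{2\pi}\int\frac{p\,dy}{2\cosh\gamma y}=\gamma p=\pi .
\]

It remains to evaluate the integral in (\ref{main}) at the two endpoints. At $\gamma=\pi/2$ the prefactor is $1$, and a partial integration reduces the integral to a tabulated one:
\[
\int_0^\infty\frac{\tanh^2t}{t\sinh2t}\,dt=\frac14\int_0^\infty\frac{\tanh^2t}{t^2}\,dt=\frac{7\zeta(3)}{2\pi^2}.
\]
At $\gamma=0$ the prefactor is $\pi/4$, and the ratio of hyperbolic functions becomes $e^{-2t}$. Let $\beta(u)=(1-2^{1-u})\zeta(u)$. Expanding in powers of $e^{-2t}$ and continuing analytically in $u$, we get
\[
\int_0^\infty t^{u-1}e^{-2t}\tanh^2t\,dt=2^{-u}\,\Gamma(u)\,\big[1+4\beta(u-1)-4\beta(u)\big].
\]
At $u=0$ this equals
\[
4\big[\beta'(-1)-\beta'(0)\big]=-\tfrac43\ln2-12\zeta'(-1)-2\ln\tfrac\pi2 .
\]
Therefore ${\cal O}(0)^2=2^{-8/3}\pi^3e^{12\zeta'(-1)}$, as stated in (\ref{values}).

\end{document}
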